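\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\indic}[1]{\mathbf{1}_{#1}}

\begin{document}

\title{A sharp threshold for finding paths\\ in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many adjacency queries does an adaptive algorithm need to reveal a path of length $\ell$ in $G(n,p)$, where $p=(1+\eps)/n$? For small constant $\eps>0$ and $\ell=\Omega(1/\eps)$, Ir\v si\v c, Portier, and Versteegen proved a lower bound of order $\ell/(p\eps)$, as conjectured by Ferber, Krivelevich, Sudakov, and Vieira. We find the sharp constant. Let $\rho$ be the survival probability of a Poisson$(1+\eps)$ branching process. We show that every algorithm making at most $(1-\eta)\ell/(\rho p)$ queries succeeds with probability exponentially small in $\rho\ell$, uniformly in $n$, $\ell$ and $\eps>0$. It follows that the query complexity is $(1+o(1))\ell/(\rho p)$ whenever $\rho\ell\to\infty$ and $\ell=o(\rho^2n)$, and that depth-first search is asymptotically optimal throughout this range. We also prove a lower bound for shorter paths, valid at criticality too, with the optimal dependence on the probability of success.
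\end{abstract}

\noindent
{\bf AMS Subj.\ Class.\ (2020):} 05C80, 05C85

\section{Introduction}
\label{sec:intro}

Let $G\sim G(n,p)$ be the random graph on $[n]=\{1,\ldots,n\}$ whose edges appear independently with probability $p$. An \emph{adaptive algorithm} learns about $G$ by asking, for one pair of vertices at a time, whether that pair is an edge. It may use randomness and all earlier answers to choose its next query. It \emph{reveals} a subgraph of $G$ if it has queried all edges of that subgraph. The \emph{length} of a path is its number of edges, and \emph{whp} means with probability tending to $1$ as $n\to\infty$.

The study of the number of queries needed to reveal a given structure was begun by Ferber, Krivelevich, Sudakov, and Vieira \cite{FKSV-Ham,FKSV}; see \cite{ABHM,FGNRT} for later work on cliques and other subgraphs. About $m/p$ queries are needed just to see $m$ edges, and it is shown in \cite{FKSV-Ham} that for Hamilton cycles asymptotically nothing more is required.

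Long paths in the supercritical regime $p=(1+\eps)/n$ behave differently. For constant $\eps>0$, paths of linear length exist whp by a theorem of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS}. For small $\eps$, the analysis of depth-first search by Krivelevich and Sudakov \cite{KS} yields a path of length $\ell\leq\eps^2n/5$ after $O(\frac{\ell}{p\eps})$ queries. In \cite{FKSV} this was shown to be optimal up to a factor of order $\log(1/\eps)$. The logarithm was conjectured there to be unnecessary, and Ir\v si\v c, Portier, and Versteegen removed it.

\begin{theorem}[{\cite[Theorem 1.2]{IPV}}]
\label{thm:IPV}
Fix $\delta,q\in(0,1]$, let $\eps>0$ be sufficiently small, let $n$ be sufficiently large, and put $p=(1+\eps)/n$. If $\ell\geq\delta/\eps$, then $\Omega(\frac{q\delta\ell}{p\eps})$ queries are needed to reveal a path of length $\ell$ in $G(n,p)$ with probability at least $q$.
\end{theorem}

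To our knowledge, this is the best lower bound so far. It gives the order of magnitude for small $\eps$, but it leaves open whether some algorithm beats depth-first search by a constant factor, and it weakens linearly as $q\to0$.

In this paper we determine the number of queries asymptotically. For $c\geq1$, let $\rho(c)$ be the largest solution in $[0,1)$ of
\[
1-\rho=e^{-c\rho},
\]
that is, the survival probability of a Poisson$(c)$ branching process. We always write $\rho$ for $\rho(np)$. If $np=1+\eps$ and $\eps\to0$, then $\rho=(2+o(1))\eps$.

\begin{theorem}
\label{thm:main}
For every $\eta\in(0,1)$ there are $a,C>0$ such that the following hold for all $n,\ell\in\N$ and all $p\in(1/n,1)$.
\begin{enumerate}[(a)]
\item Every adaptive algorithm that makes at most $(1-\eta)\frac{\ell}{\rho p}$ queries reveals a path of length $\ell$ in $G(n,p)$ with probability at most $Ce^{-a\rho\ell}$.
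\item If $\ell\leq a\rho^2n$, then a depth-first search that makes at most $(1+\eta)\frac{\ell}{\rho p}$ queries reveals a path of length $\ell$ in $G(n,p)$ with probability at least $1-Ce^{-a\rho\ell}$.
\end{enumerate}
\end{theorem}

Thus, if $\rho\ell\to\infty$ and $\ell=o(\rho^2n)$, the best achievable probability of success jumps from $o(1)$ to $1-o(1)$ at $\ell/(\rho p)$ queries. For $\eps\to0$ the threshold is $(1+o(1))\frac{\ell}{2p\eps}$. The constants depend only on $\eta$, so the theorem covers every constant average degree above $1$, as well as the whole barely supercritical regime $\eps\to0$, $\eps^3n\to\infty$.

Our main contribution is part (a). The constant in part (b) is not new: for fixed $np>1$, Enriquez, Faraud, and M\'enard \cite{EFM} found the scaling limit of depth-first search, in which the stack initially grows by $\rho$ per discovered vertex (see also Diskin and Krivelevich \cite{DK}). Since we need an estimate that is uniform in $p$ and $\ell$, we prove part (b) in Appendix~\ref{ap:dfs}.

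We deduce part (a) from a stronger bound. For $0\leq y\leq r<1$, let
\[
F_r(y)=\int_0^y\frac{r-x}{1-x}\diff x=y+(1-r)\log(1-y).
\]
The integrand is decreasing and lies between $r-x$ and $r-(1-r)x$. Hence $F_r$ is concave and
\begin{equation}\label{eq:F}
\frac{ry}{2}\leq F_r(y)\leq ry-\frac{(1-r)y^2}{2}.
\end{equation}

\begin{theorem}
\label{thm:profile}
For every $\eta\in(0,1)$ there are $a,C>0$ such that the following holds for all $n\in\N$, $p\in(1/n,1)$ and $T>0$. Put $y=\min\{pT/n,\rho\}$. Every adaptive algorithm that makes at most $T$ queries reveals a path of length at least $(1+\eta)F_\rho(y)n$ in $G(n,p)$ with probability at most $Ce^{-a\rho^2yn}$.
\end{theorem}

For small $y$, the quantity $F_\rho(y)n$ is close to $\rho pT$. At $y=\rho$ it equals $\rho(1-np(1-\rho))n$, the asymptotic size of the $2$-core \cite{Pittel}. The quadratic term in \eqref{eq:F} shows that the range of $\ell$ in Theorem~\ref{thm:main}(b) cannot be extended.

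\begin{corollary}
\label{cor:range}
Suppose that $1<np=O(1)$, $\rho^3n\to\infty$ and $\rho\ell\to\infty$. Then a path of length $\ell$ can be revealed whp using $(1+o(1))\frac{\ell}{\rho p}$ queries if and only if $\ell=o(\rho^2n)$.
\end{corollary}

The proofs in \cite{FKSV,IPV} run a supposedly fast algorithm many times and obtain more disjoint paths than a random graph contains. We analyse a single run instead. Informally, a vertex $v$ is \emph{reached} once the algorithm reveals an edge at $v$ that begins a long path of $G$. To lie in the middle of a long path, $v$ needs a second such edge, and whatever the algorithm has done so far, it has one with probability at most about $\rho$. Otherwise $v$ is a \emph{dead end}. A path of length $\ell$ therefore comes with at least about $\ell(1-\rho)/\rho$ dead ends. Each of them accounts for its own revealed edge off the path, which makes $\ell/\rho$ revealed edges in all. The difficulty is that these events are strongly dependent. We deal with this by working on a sparse random set of vertices, after exposing the graph outside that set.

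The same argument applies to paths shorter than $1/\eps$. In the next theorem we read $1/0$ as $\infty$.

\begin{theorem}
\label{thm:short}
There is an absolute constant $C$ such that the following holds for all $n\geq2$, $\eps\in[0,1]$, $q\in(0,1]$ and $\ell\geq C\log(2/q)$. Let $p=(1+\eps)/n$. If an adaptive algorithm makes at most $T$ queries and reveals a path of length $\ell$ in $G(n,p)$ with probability at least $q$, then
\[
T\geq\frac{\ell}{Cp}\min\left\{\frac1\eps,\frac{\ell}{\log(2/q)}\right\}.
\]
\end{theorem}

This contains Theorem~\ref{thm:IPV} for every $\delta$, with the factor $q$ replaced by $1/\log(2/q)$. Proposition~\ref{prop:tight} gives a matching upper bound.

Section~\ref{sec:prelim} collects standard tools and bounds the number of vertices at which a long path starts. Section~\ref{sec:lemma} contains the count of dead ends. We prove Theorem~\ref{thm:profile} in Section~\ref{sec:profile}, where we also deduce Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:range}, and we prove Theorem~\ref{thm:short} in Section~\ref{sec:short}.

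\section{Preliminaries}
\label{sec:prelim}

Logarithms are natural, and $x^+=\max\{x,0\}$. When proving lower bounds we may assume that the algorithm never repeats a query and, by conditioning on its random choices, that it is deterministic. We write $H$ for the graph of all edges revealed by the end of the run, $N$ for the number of edges of $H$, and $L$ for the length of a longest path in $H$. If at most $T$ queries are made, then $N$ is stochastically dominated by $\mathrm{Bin}(\lfloor T\rfloor,p)$.

We use the following inequalities of Chernoff, Hoeffding and Harris; see \cite{AS,Hoeffding,Harris}.

\begin{lemma}
\label{lem:tools}
\leavevmode
\begin{enumerate}[(a)]
\item If $X$ is binomial, $\EE[X]\leq M$ and $\delta\in(0,1]$, then $\prob(X\geq(1+\delta)M)\leq e^{-\delta^2M/3}$ and $\prob(X\leq(1-\delta)\EE[X])\leq e^{-\delta^2\EE[X]/2}$.
\item If $X$ is a sum of $\ell$ independent variables with values in $[0,d]$ and $x>0$, then $\prob(X\geq\EE[X]+x)\leq e^{-2x^2/(\ell d^2)}$.
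\item Under a product measure on $\{0,1\}^m$, if $X$ is an increasing function and $\cA$ is a decreasing event, then $\EE[X\indic{\cA}]\leq\EE[X]\prob(\cA)$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:rho}
On $[1,\infty)$, the function $\rho(c)$ is increasing, concave and $2$-Lipschitz, and
\[
1-1/c\leq\rho(c)\leq2(1-1/c).
\]
\end{lemma}

\begin{proof}
The inverse function is $x\mapsto-\log(1-x)/x=\sum_{j\geq0}x^j/(j+1)$. It is convex, has derivative at least $1/2$, and lies between $1/(1-x/2)$ and $1/(1-x)$.
\end{proof}

For a graph $G$ and an integer $k\geq0$, let $S_k(G)$ be the set of vertices at which some path of length $k$ in $G$ starts. This set can only shrink when we increase $k$ or pass to a subgraph. The next two lemmas are all that we need to know about the structure of $G(n,p)$.

\begin{lemma}
\label{lem:mean}
If $G\sim G(n,p)$ with $1/n\leq p\leq1/2$, and $k\in\N$, then
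\[
\EE|S_k(G)|\leq(\rho+2np^2+2/k)n.
\]
\end{lemma}

\begin{proof}
Let $\pi_k=\EE|S_k(G)|/n$ and $c=-n\log(1-p)$, so that $1\leq np\leq c\leq np+np^2$. A vertex $v$ lies in $S_k(G)$ exactly when it has a neighbour in $S_{k-1}(G-v)$. By Jensen's inequality,
\[
1-\pi_k=\EE\left[(1-p)^{|S_{k-1}(G-v)|}\right]\geq e^{-c\pi_{k-1}}.
\]
Lemma~\ref{lem:rho} gives $1-\rho(c)\leq1/c$. So if $\pi_{k-1}\leq\rho(c)+z$ for some $z\geq0$, then
\[
\pi_k-\rho(c)\leq(1-\rho(c))(1-e^{-cz})\leq\frac{1-e^{-cz}}{c}\leq1-e^{-z}\leq\frac{2z}{2+z}.
\]
As $\pi_0=1$, induction gives $\pi_k\leq\rho(c)+2/(k+2)$. Finally, $\rho(c)\leq\rho+2np^2$ by Lemma~\ref{lem:rho}.
\end{proof}

For the upper tail we use the familiar device of conditioning on the first witness of an increasing event.

\begin{lemma}
\label{lem:tail}
Let $G\sim G(n,p)$ with $p\geq1/n$, let $k,m\in\N$, and put
\[
\Lambda=\EE|S_k(G)|+(m-1)(k+1)^2(np)^k.
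\]
Then $\EE[|S_k(G)|^m]\leq\Lambda^m$. In particular, $\prob(|S_k(G)|>x)\leq(\Lambda/x)^m$ for all $x>0$.
\end{lemma}

\begin{proof}
Write $S=S_k(G)$. It suffices to show that $\EE[|S|^{j+1}]\leq\Lambda\,\EE[|S|^j]$ for $1\leq j<m$. Fix vertices $v_1,\ldots,v_j$, not necessarily distinct. List as $W_1,W_2,\ldots$ all subgraphs of $K_n$ that are unions of $j$ paths of length $k$, starting at $v_1,\ldots,v_j$ respectively. Let $\cA_i$ be the event that $W_i$ is the first graph in the list that is contained in $G$. These events partition the event $\{v_1,\ldots,v_j\in S\}$.

Conditionally on $W_i\subset G$, the other edges are independent, $\cA_i$ is decreasing and $|S|$ is increasing. By Lemma~\ref{lem:tools}(c),
\[
\EE\big[|S|\indic{\cA_i}\big]\leq\EE\big[|S|\bigm|W_i\subset G\big]\,\prob(\cA_i).
\]
Each vertex of $S$ either belongs to $S_k(G-V(W_i))$, or starts a path of some length $h\in\{0,\ldots,k\}$ that meets $V(W_i)$ exactly in its last vertex. The conditioning affects neither $G-V(W_i)$ nor the presence of such paths. Since $|V(W_i)|\leq j(k+1)$, we obtain
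\[
\EE\big[|S|\bigm|W_i\subset G\big]\leq\EE|S|+j(k+1)\sum_{h=0}^k(np)^h\leq\Lambda.
\]
Summing over $i$ and then over $v_1,\ldots,v_j$ completes the proof.
\end{proof}

\section{The main lemma}
\label{sec:lemma}

Throughout this section we fix $p\in(0,1)$ and a deterministic algorithm, which we run on $G\sim G(n,p)$. Thus $H$ is a function of $G$.

Let $k\in\N$. An \emph{exit} of a vertex $v$ is a neighbour of $v$ in $G$ that lies in $S_k(G-v)$. We call $v$ \emph{reached} if some edge of $H$ joins $v$ to one of its exits. A reached vertex is a \emph{dead end} if it has exactly one exit, and a \emph{passage} if it has at least two. Let $X_k$ be the number of passages and $Y_k$ the number of dead ends. Exits are defined in terms of the whole graph $G$, so the algorithm need not know which vertices it has reached. Passages play a role similar to that of the centred edges in \cite{IPV}.

Our first lemma is deterministic. It says that dead ends use up revealed edges outside the longest path.

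\begin{lemma}
\label{lem:charging}
Let $K\in\N$, and let $\overline X$ and $\overline Y$ be the averages of $X_k$ and $Y_k$ over $k\in\{K,\ldots,2K-1\}$. Then
\[
\overline X\geq L-4K\qquad\text{and}\qquad\overline Y\leq(1+1/K)N-(L-4K).
\]
\end{lemma}

\begin{proof}
Let $v_0\ldots v_L$ be a path in $H$. If $2K\leq i\leq L-2K$ and $k\leq2K-1$, then $v_{i-1}$ and $v_{i+1}$ are exits of $v_i$, so $v_i$ is a passage. This proves the first inequality.

For each $k$, charge every dead end to the edge of $H$ that joins it to its only exit. Suppose that an edge $uv$ is charged twice for the same $k$. Then $u$ is the only exit of $v$, and $v$ is the only exit of $u$. A longest path starting at $u$ in $G-v$ has length at least $k$. If its length were at least $k+1$, its second vertex would be an exit of $u$ other than $v$. So its length is exactly $k$, which determines $k$. Hence each edge is charged twice for at most one value of $k$, and at most $K+1$ times altogether.

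The $(L-4K)^+$ edges $v_iv_{i+1}$ with $2K\leq i<L-2K$ always join two passages and are never charged. Therefore $K\overline Y\leq(K+1)(N-(L-4K)^+)$, which implies the second inequality.
\end{proof}

Next we show that passages cannot be collected without dead ends. To gain independence, we look only at the vertices of a set $B\subset[n]$, and only at paths that avoid $B$.

Let $\lambda,\mu\geq0$ and $r\in(0,1)$. For $v\in B$, put $Z^B_v=0$ if $H$ has no edge from $v$ to $S_k(G-B)$. If $H$ has such an edge, put
\[
Z_v^B=\begin{cases}
\lambda&\text{if $G$ has at least two edges from $v$ to $S_k(G-B)$,}\\
-\mu&\text{if $G$ has exactly one edge from $v$ to $S_k(G-B)$.}
\end{cases}
\]
Let $\cE_k$ be the event that $(1-p)^{|S_k(G)|}\geq1-r$, and let
\begin{equation}\label{eq:I}
I=\int_0^1\left(e^\lambda-1-(e^\lambda-e^{-\mu})\frac{1-r}{1-x}\right)^+\diff x.
\end{equation}

\begin{lemma}
\label{lem:sample}
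For all $k\in\N$ and every fixed $B\subset[n]$,
\[
\EE\left[\indic{\cE_k}\exp\left(\sum_{v\in B}(Z_v^B-I)\right)\right]\leq1.
\]
\end{lemma}

\begin{proof}
Condition on $G-B$. This determines $S=S_k(G-B)$ and $s=|S|$. Since $S\subset S_k(G)$, the event $\cE_k$ is impossible unless
\begin{equation}\label{eq:s}
(1-p)^s\geq1-r,
\end{equation}
so assume that \eqref{eq:s} holds. Condition also on all remaining pairs other than those between $B$ and $S$. The pairs between $B$ and $S$ are still independent, and the algorithm queries some of them in an adaptive order. It suffices to show that in this conditional space
\begin{equation}\label{eq:product}
\EE\left[\prod_{v\in B}e^{Z_v^B}\right]\leq(1+I)^{|B|}.
\end{equation}

For $1\leq j\leq s$, let
\[
g_j=e^\lambda-(e^\lambda-e^{-\mu})(1-p)^{s-j}.
\]
This is the expectation of $e^{Z_v^B}$ given that $j$ pairs between $v$ and $S$ have been queried and exactly one of them was an edge. Define $V_s,V_{s-1},\ldots,V_0$ by
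\[
V_s=1,\qquad V_j=p\max\{g_{j+1},1\}+(1-p)V_{j+1},
\]
and note that $V_j\geq1$ for all $j$. At any moment of the run, if $j$ pairs between $v\in B$ and $S$ have been queried, give $v$ the weight $V_j$, $g_j$ or $e^\lambda$, according to whether none, one, or at least two of them were edges.

A query between $B$ and $S$ changes only one weight, and other queries change none. Moreover,
\[
V_j\geq pg_{j+1}+(1-p)V_{j+1}\qquad\text{and}\qquad g_j=pe^\lambda+(1-p)g_{j+1}.
\]
So the product of the weights is a supermartingale, and its expectation at the end of the run is at most $V_0^{|B|}$. Given the whole run, the unqueried pairs are independent. Hence the variables $e^{Z_v^B}$ are conditionally independent, and the conditional expectation of each is at most the final weight of $v$. The left-hand side of \eqref{eq:product} is therefore at most $V_0^{|B|}$.

It remains to bound $V_0$. Solving the recursion gives
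\[
V_0=1+\sum_{j=1}^sp(1-p)^{j-1}(g_j-1)^+.
\]
The $x$ with $(1-p)^j\leq1-x<(1-p)^{j-1}$ form an interval of length $p(1-p)^{j-1}$. On this interval $(1-r)/(1-x)\leq(1-p)^{s-j}$ by \eqref{eq:s}, so the integrand in \eqref{eq:I} is at least $(g_j-1)^+$. The intervals are disjoint, and thus $V_0\leq1+I$.
\end{proof}

We now choose $B$ at random and combine the two lemmas. All our lower bounds follow from the result.

\begin{lemma}
\label{lem:main}
Let $K\in\N$, $\gamma\in(0,1/3]$, $0<y\leq r<1$ and $m\geq1$. The probability that the following three statements all hold is at most $e^{-m}$.
\begin{enumerate}[(i)]
\item $(1-p)^{|S_K(G)|}\geq1-r$.
\item $(1+1/K)N\leq yn$ or $y=r$.
\item $L\geq(1+3\gamma)F_r(y)n+7Km/\gamma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
w=\frac{r-y}{1-y},\qquad\mu=\log\big(1+w(e^\gamma-1)\big),\qquad\lambda=\gamma-\mu,\qquad\beta=\frac{\gamma}{4K}.
\]
As $0\leq w<1$, both $\lambda$ and $\mu$ are non-negative. We have
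\[
e^\lambda-e^{-\mu}=e^{-\mu}(e^\gamma-1)\leq\gamma(1+\gamma)\qquad\text{and}\qquad e^\lambda-1=(1-w)(e^\lambda-e^{-\mu}).
\]
Since $(r-x)/(1-x)$ is decreasing and equals $w$ at $x=y$, it follows that
\begin{equation}\label{eq:Ibound}
I\leq\gamma(1+\gamma)\int_0^1\left(\frac{r-x}{1-x}-w\right)^+\diff x=\gamma(1+\gamma)\big(F_r(y)-wy\big).
\end{equation}
We also have
\begin{equation}\label{eq:mubound}
\mu\leq w(e^\gamma-1)\leq\gamma(1+\gamma)w.
\end{equation}

Let $K\leq k\leq2K-1$. Form $B$ by including each vertex with probability $\beta$, independently of the other vertices and of $G$. Fix $G$ and a vertex $v$, and condition on $v\in B$. Then $G-B\subset G-v$, so every neighbour of $v$ in $S_k(G-B)$ is an exit of $v$. There are three cases.
\begin{itemize}
\item If $v$ is not reached, then $Z_v^B=0$.
\item If $v$ is a dead end, then $Z_v^B\geq-\mu$.
\item If $v$ is a passage, choose two exits, at least one of them joined to $v$ in $H$, and from each a path of length $k$ in $G-v$. With probability at least $1-2(k+1)\beta\geq1-\gamma$, the set $B$ misses both paths, and then $Z_v^B=\lambda$. So the expectation of $Z_v^B$ is at least $\lambda-\gamma(\lambda+\mu)=\lambda-\gamma^2$.
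\end{itemize}
Writing $\lambda'=\lambda-\gamma^2$, we conclude that for every $G$,
\[
\EE_B\left[\sum_{v\in B}(Z_v^B-I)\right]\geq\beta(\lambda'X_k-\mu Y_k-nI).
\]
Average Lemma~\ref{lem:sample} over $B$, and apply Jensen's inequality to the expectation over $B$ with $G$ fixed. As $\cE_K\subset\cE_k$, this gives
\[
\EE\left[\indic{\cE_K}\exp\big(\beta(\lambda'X_k-\mu Y_k-nI)\big)\right]\leq1.
\]
Averaging over $k$ and using convexity once more, we obtain
\begin{equation}\label{eq:moment}
\EE\left[\indic{\cE_K}e^{\beta\Phi}\right]\leq1,\qquad\text{where }\Phi=\lambda'\overline X-\mu\overline Y-nI.
\end{equation}

Statement (i) is the event $\cE_K$. By \eqref{eq:moment} and Markov's inequality, it is enough to show that (ii) and (iii) imply $\Phi\geq m/\beta$. Let
\[
\Psi=(\lambda'+\mu)(L-4K)-\mu(1+1/K)N-nI,
\]
and note that $\lambda'+\mu=\gamma(1-\gamma)$. Since $\mu=0$ when $y=r$, statement (ii) gives $\mu(1+1/K)N\leq\mu yn$. Hence \eqref{eq:Ibound} and \eqref{eq:mubound} yield
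\[
\Psi\geq\gamma\big((1-\gamma)(L-4K)-(1+\gamma)F_r(y)n\big).
\]
By (iii), $L-4K\geq(1+3\gamma)F_r(y)n+6Km/\gamma^2$. As $(1-\gamma)(1+3\gamma)\geq1+\gamma$ and $6(1-\gamma)\geq4$, we get $\Psi\geq4Km/\gamma=m/\beta$. In particular $\Psi>0$, which forces $\lambda'>0$ because $L\leq N$. Lemma~\ref{lem:charging} now gives $\Phi\geq\Psi\geq m/\beta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:profile}}
\label{sec:profile}

In the first two proofs of this section, implicit constants depend only on $\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
By taking $C$ large, we may assume that $\rho^2yn$ is large in terms of $\eta$. Then so are $\rho^3n$ and $n$.

Since $F_r(r)\to1$ as $r\to1$, there is $\rho_0=\rho_0(\eta)\in(0,1)$ such that $(1+\eta)F_r(r)\geq1+\eta/2$ for all $r\in[\rho_0,1)$. Suppose first that $\rho\geq\rho_0$. By concavity,
\[
(1+\eta)F_\rho(y)n\geq(1+\eta/2)yn/\rho.
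\]
If $y=\rho$, this exceeds $n$, so there is no path of this length. If $y=pT/n$, revealing such a path requires $N\geq(1+\eta/2)pT$, which has probability at most $e^{-\eta^2yn/12}$ by Lemma~\ref{lem:tools}(a).

From now on let $\rho<\rho_0$. Choose $\gamma=\gamma(\eta)\in(0,1/3]$ so small that $t=1+5\gamma$ satisfies
\begin{equation}\label{eq:gamma}
t\rho_0<1\qquad\text{and}\qquad(1+3\gamma)\,t^2\,\frac{1-\rho_0}{1-t\rho_0}\leq1+\frac\eta2.
\end{equation}
We apply Lemma~\ref{lem:main} with $t\rho$ and $ty$ in place of $r$ and $y$, and with
\[
K=\left\lceil\frac{2}{\gamma\rho}\right\rceil,\qquad m=\frac{\eta\gamma^2\rho yn}{28K}=\Omega(\rho^2yn).
\]
By our initial assumption, $m\geq1$.

We first show that (i) is likely. By Lemma~\ref{lem:rho}, $np\leq1/(1-\rho)\leq e^{\rho/(1-\rho_0)}$. So $np=O(1)$ and $(K+1)^2(np)^K=O(\rho^{-2})$. As $\rho n$ is large, we have $p\leq\gamma/3$ and $2np^2\leq\gamma\rho$, and Lemma~\ref{lem:mean} gives $\EE|S_K(G)|\leq(1+2\gamma)\rho n$. Apply Lemma~\ref{lem:tail} with the exponent
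\[
m_1=\left\lceil\frac{\gamma\rho n}{(K+1)^2(np)^K}\right\rceil=\Omega(\rho^3n).
\]
Then $\Lambda\leq(1+3\gamma)\rho n$, so $|S_K(G)|\leq(1+4\gamma)\rho n$ except with probability $e^{-\Omega(\rho^3n)}$. When this bound holds,
\[
(1-p)^{|S_K(G)|}\geq e^{-(1+p)(1+4\gamma)np\rho}\geq e^{-tnp\rho}=(1-\rho)^t\geq1-t\rho,
\]
which is (i).

If $y=\rho$, then (ii) holds automatically. Otherwise $yn=pT$, and by Lemma~\ref{lem:tools}(a) we have $N\leq(1+\gamma)yn$ except with probability $e^{-\gamma^2yn/3}$. In that case $(1+1/K)N\leq(1+\gamma)^2yn\leq tyn$, which is (ii).

Finally, since $(1-x)/(1-tx)$ is increasing on $[0,\rho_0]$,
\[
F_{t\rho}(ty)=t^2\int_0^y\frac{\rho-x}{1-tx}\diff x\leq t^2\,\frac{1-\rho_0}{1-t\rho_0}\,F_\rho(y).
\]
By \eqref{eq:F}, we also have $7Km/\gamma^2=\eta\rho yn/4\leq\frac\eta2F_\rho(y)n$. In view of \eqref{eq:gamma}, the inequality $L\geq(1+\eta)F_\rho(y)n$ therefore implies (iii). By Lemma~\ref{lem:main}, its probability is at most
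\[
e^{-m}+e^{-\Omega(\rho^3n)}+e^{-\gamma^2yn/3}\leq3e^{-\Omega(\rho^2yn)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $T=(1-\eta)\ell/(\rho p)$, and let $a$ and $C$ be as in Theorem~\ref{thm:profile}. Suppose first that $(1-\eta)\ell\leq\rho^2n$. Then $y=pT/n\leq\rho$, and \eqref{eq:F} gives
\[
(1+\eta)F_\rho(y)n\leq(1+\eta)\rho pT\leq\ell.
\]
As $\rho^2yn=(1-\eta)\rho\ell$, the claim follows from Theorem~\ref{thm:profile}.

Now suppose that $(1-\eta)\ell>\rho^2n$. We may assume that $\ell<n$ and, after increasing the constant in front of the exponential, that $n$ is large. Let $\rho'=\sqrt{(1-\eta)\ell/n}$, so that $\rho<\rho'<\sqrt{1-\eta}$, and define $p'$ by $\rho(np')=\rho'$. Then $np'=O(1)$, so $p<p'<1$. Apply Theorem~\ref{thm:profile} to $G(n,p')$ and the algorithm that queries all pairs, taking $n^2$ as the bound on the number of queries, so that $y=\rho'$. Since $(1+\eta)F_{\rho'}(\rho')n\leq\ell$, the probability that $G(n,p')$ contains a path of length $\ell$ is at most
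\[
Ce^{-a(\rho')^3n}\leq Ce^{-a(1-\eta)\rho\ell}.
\]
By monotonicity, the same is true of $G(n,p)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
If $\ell=o(\rho^2n)$, apply Theorem~\ref{thm:main}(b) with $\eta\to0$ slowly. Otherwise, pass to a subsequence on which $\ell\geq2\delta\rho^2n$ for some constant $\delta\in(0,1)$. Let $T=(1+o(1))\ell/(\rho p)$. Then $y=\min\{pT/n,\rho\}\geq\delta\rho$ for large $n$, and \eqref{eq:F} gives
\[
F_\rho(y)n\leq\left(1-\frac{(1-\rho)\delta}{2}\right)\rho yn\leq\left(1-\frac{(1-\rho)\delta}{2}+o(1)\right)\ell.
\]
Here $1-\rho$ is bounded away from $0$, and $\rho^2yn\geq\delta\rho^3n\to\infty$. By Theorem~\ref{thm:profile} with a small constant $\eta$, every algorithm making at most $T$ queries fails whp along the subsequence.
\end{proof}

\section{Proof of Theorem~\ref{thm:short}}
\label{sec:short}

All implicit constants in this section are absolute.

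\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $m=\lceil\log(4/q)\rceil$, so that $3e^{-m}<q$ and $m=O(\log(2/q))$. The algorithm succeeds with positive probability, so for $C$ large we have $n>\ell\geq\max\{4,m\}$. In particular, $p\leq1/2$. Put
\[
M=pT+m\qquad\text{and}\qquad K=\left\lfloor\min\left\{\frac1\eps,\ \sqrt{\frac Mm},\ \left(\frac nm\right)^{1/3}\right\}\right\rfloor\geq1.
\]
Since $\rho\leq2\eps\leq2/K$ and $2np^2\leq8/n\leq8/K$, Lemma~\ref{lem:mean} gives $\EE|S_K(G)|\leq12n/K$. Moreover,
\[
(m-1)(K+1)^2(np)^K\leq4emK^2\leq11n/K.
\]
As $23e<63$, Lemma~\ref{lem:tail} shows that $|S_K(G)|\leq63n/K$ except with probability $e^{-m}$. In that case $(1-p)^{|S_K(G)|}\geq1-126/K$. Also, $\EE[e^N]\leq e^{(e-1)pT}$, so $N\leq2M$ except with probability $e^{-m}$.

Let $r=126/K$ and $y=\min\{4M/n,r\}$. We claim that with probability at least $1-3e^{-m}$,
\begin{equation}\label{eq:short}
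L\leq2ryn+63Km.
\end{equation}
If $r<1$, this follows from Lemma~\ref{lem:main} with $\gamma=1/3$, together with \eqref{eq:F}. If $r\geq1$, it holds whenever $N\leq2M$, because then $L\leq\min\{N,n\}\leq yn$.

Since $3e^{-m}<q$, some outcome satisfies both \eqref{eq:short} and $L\geq\ell$. Therefore
\[
\ell=O\left(Km+\min\left\{\frac MK,\frac n{K^2}\right\}\right).
\]
We always have $Km\leq\sqrt{mM}$. If the minimum defining $K$ is attained by its third term, then $n/K^2\leq8Km$. Otherwise $M/K\leq2\eps M+2\sqrt{mM}$. In both cases,
\[
\ell=O\big(\eps M+\sqrt{mM}\big)=O\big(\eps pT+\sqrt{mpT}+m\big).
\]
For $C$ large, the term $m$ contributes at most $\ell/2$. Hence $pT=\Omega(\min\{\ell/\eps,\ell^2/m\})$, as required.
\end{proof}

A change of measure shows that Theorem~\ref{thm:short} has the right order in $\ell$, $\eps$ and $q$ simultaneously, provided that $q$ is below an absolute constant and $n$ is large enough.

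\begin{proposition}
\label{prop:tight}
There are absolute constants $a,q_0>0$ with the following property. Let $\eps\in[0,1]$, $p=(1+\eps)/n$, $q\in(0,q_0]$ and $\ell\geq\log(1/q)$, and put $\eps'=\max\{\eps,a\log(1/q)/\ell\}$. If $\ell\leq a(\eps')^2n$, then some algorithm making $O(\frac{\ell}{p\eps'})$ queries reveals a path of length $\ell$ in $G(n,p)$ with probability at least $q$.
\end{proposition}

\begin{proof}
Take $a\leq1/12$ small, and then $q_0\leq1/16$ small in terms of $a$. Let $p'=(1+\eps')/n$. We have $\eps'\leq1$ and $n\geq12$, so $p\leq p'\leq1/2$. By Lemma~\ref{lem:rho}, $\rho(np')\geq\eps'/2$, and $\eps'\ell\geq a\log(1/q_0)$ is large. So Theorem~\ref{thm:main}(b) with $\eta=1/2$ gives a deterministic algorithm that makes at most $T=\lfloor3\ell/(p'\eps')\rfloor$ queries and succeeds on $G(n,p')$ with probability at least $1/2$. If $\eps'=\eps$, we are done.

Otherwise, let $\sigma$ be the probability that the same algorithm succeeds on $G(n,p)$. Success is determined by a sequence of $T$ independent answers, so the Cauchy--Schwarz inequality, applied to the likelihood ratio, gives
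\[
\frac14\leq\sigma\left(1+\frac{(p'-p)^2}{p(1-p)}\right)^T\leq\sigma e^{2(\eps')^2T/n}\leq\sigma e^{6\eps'\ell}=\sigma q^{-6a}.
\]
Hence $\sigma\geq\sqrt q/4\geq q$.
\end{proof}

Our results do not give the leading constant when $\ell=O(1/\rho)$ or $\ell=\Theta(\rho^2n)$. In the second case, Theorem~\ref{thm:profile} and the profile of depth-first search in \cite{EFM} give bounds that agree to first order as $\ell/(\rho^2n)\to0$, and it would be interesting to close the remaining gap.

\begin{question}
Let $c>1$ be fixed, and let $x>0$ be a sufficiently small constant. Asymptotically, how many queries are needed to reveal a path of length $xn$ in $G(n,c/n)$ whp?
\end{question}

\appendix
\section{Proof of Theorem~\ref{thm:main}(b)}
\label{ap:dfs}

As in \cite{KS}, we view depth-first search as driven by a sequence of independent answers. We express the height of the stack through the records of a reversed random walk, a standard encoding for branching processes (see \cite{LGLJ}). The mean record increment is computed by the duality argument of \cite[Chapter XII]{Feller}.

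\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Implicit constants depend only on $\eta$. Let $\zeta=\eta/10$ and take $a\leq\zeta/16$. By taking $C$ large, we may assume that $\rho\ell$ is large. Then
\[
T=\left\lfloor(1+\eta)\frac{\ell}{\rho p}\right\rfloor\geq(1+4\zeta)\frac{\ell}{\rho p}.
\]
Put $d=\lceil(1-\zeta\rho/2)n\rceil$, $\eps'=dp-1$ and $\rho'=\rho(dp)$. Lemma~\ref{lem:rho} gives $np\rho/2\leq np-1$, so $\eps'\geq(1-\zeta)(np-1)>0$. By concavity and the upper bound in the same lemma,
\begin{equation}\label{eq:rhoprime}
\rho'\geq(1-\zeta)\rho\qquad\text{and}\qquad dp\rho'\leq2\eps'.
\end{equation}

\emph{The algorithm.} We keep a stack, initially empty. A vertex becomes \emph{visited}, and receives $d$ tokens, when it is pushed onto the stack. Each of the $T$ steps consists of the following, with ties broken by the order on $[n]$.
\begin{itemize}
\item If the stack is empty, push an unvisited vertex.
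\item The top vertex $v$ spends a token to query a new pair $vu$ with $u$ unvisited. If $vu$ is an edge, push $u$.
\item While the stack is non-empty and its top vertex has no tokens, remove that vertex.
\end{itemize}
The stack always forms a revealed path. The algorithm gives up if more than $n-d$ vertices have been visited. Until then a suitable $u$ exists, since $v$ has spent fewer than $d$ tokens.

Let $\xi_1,\ldots,\xi_T$ be independent Bernoulli$(p)$ variables that supply the answers, and let $Q$ be their sum. At least $d$ steps pass between two pushes onto an empty stack, so at most $Q+T/d+1\leq Q+pT+1$ vertices are visited. We have $pT\leq2\ell/\rho$, and so $Q\leq4\ell/\rho$ except with probability $e^{-\Omega(\ell)}$. In that case the number of visited vertices is at most
\[
7\ell/\rho\leq8a\rho n-1\leq\zeta\rho n/2-1\leq n-d,
\]
and the algorithm does not give up.

\emph{The final stack.} A vertex stays on the stack for as long as it and the vertices above it hold at least one token between them. So, if the algorithm does not give up, the query in step $t$ finds a vertex that is still on the stack after step $T$ exactly when
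\begin{equation}\label{eq:stay}
\sum_{i=t}^s(d\xi_i-1)\geq0\qquad\text{for all }s\in\{t,\ldots,T\}.
\end{equation}
For $0\leq j\leq T$ let $R_j=\sum_{i=T-j+1}^T(d\xi_i-1)$, and extend $(R_j)$ to an infinite random walk with the same step distribution. Its drift is $\eps'>0$. Call $j\geq1$ a \emph{record} if $R_j\geq R_i$ for all $0\leq i<j$. Then \eqref{eq:stay} says that $T-t+1$ is a record.

Let $\tau_1<\tau_2<\cdots$ be the records, let $\tau_0=0$, and put $D_i=R_{\tau_i}-R_{\tau_{i-1}}$. The $D_i$ are independent and identically distributed, with values in $[0,d]$. If
\begin{equation}\label{eq:goal}
R_T>D_1+\cdots+D_\ell,
\end{equation}
then $\tau_{\ell+1}\leq T$, so the final stack has at least $\ell+1$ vertices. It remains to show that \eqref{eq:goal} is likely.

\emph{The mean of $D_1$.} Let $z$ be the probability that the walk ever visits $-1$. The only downward step is $-1$, so the walk visits $-i$ with probability $z^i$. We have $0<z<1$ because $p<1$ and the drift is positive. Reversing the first $j$ steps shows that
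\[
\prob(\tau_1>j)=\prob(R_1,\ldots,R_j<0)=\prob(R_j<R_i\text{ for all }0\leq i<j).
\]
Summing over $j\geq0$, we see that $\EE[\tau_1]$ is the expected number of non-positive levels visited, which is $1/(1-z)$.

Conditioning on the first step gives $z=1-p+pz^d$. Hence $x=1-z^d\in(0,1)$ satisfies $1-z=px$ and $1-x=(1-px)^d\leq e^{-dpx}$. So $-\log(1-x)/x\geq dp$, that is, $x\geq\rho'$. By Wald's identity,
\[
\EE[D_1]=\frac{\eps'}{1-z}\leq\Delta,\qquad\text{where }\Delta=\frac{\eps'}{p\rho'}.
\]

\emph{Concentration.} By \eqref{eq:rhoprime} we have $\Delta\geq d/2$. So Lemma~\ref{lem:tools}(b) gives
\[
D_1+\cdots+D_\ell<(1+\zeta)\Delta\ell
\]
except with probability $e^{-\zeta^2\ell/2}$. By Lemma~\ref{lem:tools}(a), we have $Q\geq(1-\zeta\rho'/2)pT$ except with probability $e^{-\zeta^2(\rho')^2pT/8}=e^{-\Omega(\rho\ell)}$. In that case \eqref{eq:rhoprime} yields
\[
R_T=dQ-T\geq(1-\zeta)\eps'T\geq(1-\zeta)^2(1+4\zeta)\Delta\ell\geq(1+\zeta)\Delta\ell,
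\]
where the last step uses $\zeta\leq1/10$. Thus, outside three events of probability $e^{-\Omega(\rho\ell)}$ each, the algorithm does not give up and \eqref{eq:goal} holds.
\end{proof}

\end{document}
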